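\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}

\title{An insulator--conductor dichotomy for convolution energies\\
in randomly perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\def\e{\varepsilon}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\rr{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\Ah{A_{\rm hom}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\lr{\leftrightarrow}
\def\dist{{\rm dist}}

\begin{document}
\maketitle

\noindent
{\bf Abstract.}
We study quadratic convolution energies on an arbitrary stationary random set with a finite range of
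dependence and at most one unbounded cluster. We show that the homogenized matrix is either zero or
positive definite, and that it depends continuously on the law of the set. Whenever it is not zero, an
extension theorem with a deterministic constant holds from all but an arbitrarily small fraction of the
unbounded cluster. No regularity, symmetry or correlation inequality is assumed. The dichotomy also holds
for the Dirichlet integral on random open sets.

\section{Introduction}
This paper is concerned with the question of which perforated media conduct on a macroscopic scale.
Our model is the convolution energy
\begin{equation}\label{Fe}
F_\e(u)=\frac1{\e^{d+2}}\int_{\Omega\cap\e E}\int_{\Omega\cap\e E}
a\Bigl(\frac{y-x}\e\Bigr)(u(y)-u(x))^2\,dy\,dx ,
\end{equation}
in which $u$ may be thought of as the density of a population, $a$ as its dispersal kernel and $E$ as its
habitat. For the complement $E$ of a periodic array of compact Lipschitz holes, Braides and Piatnitski
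\cite{BP1} showed that $F_\e$ $\Gamma$-converges to
\begin{equation}\label{Fhom}
F_{\rm hom}(u)=\int_\Omega\langle\Ah\nabla u,\nabla u\rangle\,dx ,
\end{equation}
with $\Ah$ given by a non-local cell problem. As for local energies \cite{ACDP}, the main step is to extend
functions into the holes with a control on the energy. This gives both compactness and the ellipticity of
$\Ah$. The method has been carried over to connected periodic Lipschitz sets \cite{BCD} and to random sets
with a uniformly controlled geometry \cite{BP2}. For local energies, Heida \cite{H} constructs extensions
with a loss of integrability, under moment conditions on the geometry.

A general random set has arbitrarily large holes and arbitrarily thin necks. The matrix $\Ah$ can still be
defined, and homogenization can be proved in a weak sense (see \cite[Chapter 8]{JKO} and \cite{F}), but the
matrix may degenerate in some or all directions. Its positivity is then established model by model, usually
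by means of the Grimmett--Marstrand theorem \cite{GM} or an adaptation of it; see \cite{FH} for a recent
instance and \cite{DERST} for a new proof of that theorem. These arguments need special features of the
law, such as symmetries, positive correlations, or a parameter that can be increased.

We show that there is a general principle which needs none of these features. Let $E$ be a
$\ZZ^d$-stationary random measurable set with a finite range of dependence and at most one unbounded
cluster $E_\infty$. Our main result (Theorem \ref{t_hom}) is the alternative
\begin{equation}\label{dich}
\Ah=0\qquad\hbox{or}\qquad \Ah\hbox{ is positive definite.}
\end{equation}
Thus a medium that conducts in one direction conducts in all of them. The alternative fails if the
uniqueness of the cluster is dropped, or if finite dependence is weakened to ergodicity
(Example \ref{ex}). It holds as well for the classical Neumann problem in a random open set
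(Theorem \ref{t_loc}).

We obtain \eqref{dich} by reversing the usual order of the argument: the sole condition $\Ah\ne0$ implies
an extension theorem (Theorem \ref{t_ext}). There are linear operators $T_\e$ and sets $E^K$ increasing to
$E_\infty$ such that, for $\Omega'\Subset\Omega$ and small $\e$,
\begin{equation}\label{ext-intro}
\int_{\Omega'}|\nabla T_\e u|^2dx\le C_0F_\e(u),\qquad
\int_{\Omega'\cap\e E^K}|u-T_\e u|^2dx\le C_K\,\e^2F_\e(u).
\end{equation}
The constants are deterministic and there is no loss in the exponent.

A further consequence is that $\Ah$ is a continuous function of the law of $E$ (Theorem \ref{t_cont}), with
no ellipticity assumption. Hence, along a continuous family of such media, the eigenvalues of $\Ah$ vanish
together and without a jump. For Bernoulli percolation the vanishing at the threshold also follows from
Zhang's theorem on maximal flows \cite{Z}, or from the recently announced absence of percolation at
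criticality \cite{OAI}.

All these results rest on a statement about random graphs (Theorem \ref{t_conn}). Uniqueness of the cluster
says that two of its points at distance $L$ are connected, but gives no bound on the size of the
connection. We prove that if the cluster carries a current with non-zero mean, then, for a sequence of
scales $L$, a connection of size $O(L)$ exists with high probability. To this end we reveal the medium in
slabs transversal to the current. The current forces each partial cluster to keep the area of its
cross-section, and independence makes a fixed fraction of the partial clusters merge in each slab. Their
typical size therefore grows exponentially, until one of them fills almost the whole cross-section.

The closest precedents that we know are the finite-size criterion of Barsky, Grimmett and Newman for
Bernoulli percolation in a half-space \cite{BGN}, and the count of clusters merged by an additional
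independent percolation in Benjamini and Tassion \cite{BT}. In our case nothing is added to the medium.
Lemma \ref{l_self} adapts the self-correction argument from linearity testing \cite{BLR}, and the
multiscale classification of defects in Section \ref{s_ext} is the method of islands, which goes back to
G\'acs (see \cite{DRS}). The upper and lower bounds of Section \ref{s_hom} follow the standard corrector
method. We do not obtain rates of convergence, nor do we decide which case of \eqref{dich} occurs in a
given model.

\section{Setting of the problem}
Let $d\ge2$. The kernel $a:\rr^d\to[0,+\infty)$ is even, which is no restriction, and satisfies
\begin{equation}\label{ass-a}
\int_{\rr^d}a(\xi)(1+|\xi|^2)\,d\xi<+\infty,\qquad a(\xi)\ge a_0\ \hbox{ if }|\xi|\le r_0,
\end{equation}
for some $a_0,r_0>0$. Given a measurable set $E\subset\rr^d$, we write
$$
b(x,y)=\chi_E(x)\chi_E(y)a(y-x),\qquad \cE(u;O)=\int_O\int_O b(x,y)(u(y)-u(x))^2dy\,dx,
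$$
so that $F_\e(u)=\e^{d-2}\cE(u(\e\,\cdot);\Omega/\e)$.

Let $Q=[0,1)^d$. We divide $Q$ into equal cubes of diameter at most $r_0$ and repeat this grid
periodically. For a cube $q$ of the grid, $[q]$ is the point of $\ZZ^d$ with $q\subset[q]+Q$. The
{\em graph of $E$} has these cubes as vertices, with an edge between $q$ and $q'$ when the weight
$b_{qq'}=\int_q\int_{q'}b$ is positive. A {\em cluster} is the union of the sets $E\cap q$ over a connected
component of this graph.

Let $\mathcal X$ be the Polish space of measurable subsets of $\rr^d$, modulo null sets, with the
$L^1_{\rm loc}$ convergence of characteristic functions. We consider a random set $E$ whose law $\PP$ on
$\mathcal X$ satisfies the following hypotheses.
\begin{itemize}
\item[(H1)] $\PP$ is invariant under translations by $\ZZ^d$.
\item[(H2)] There is $\varrho>0$ such that $E\cap B$ and $E\cap B'$ are independent whenever
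$\dist(B,B')>\varrho$.
\item[(H3)] Almost surely there is at most one unbounded cluster.
\end{itemize}
The unbounded cluster, possibly empty, is denoted by $E_\infty$. Periodic sets satisfy (H1) and (H2).
Hypothesis (H3) holds, for instance, if $E$ is open and connected, or if $E$ is a Bernoulli union of unit
cubes and $a$ has bounded support \cite{BK}. By (H2) the action of each subgroup $L\ZZ^d$ is ergodic.

A function of $E$ is {\em stationary} if translating $E$ by $n\in\ZZ^d$ translates it by $n$. The
homogenized matrix is the symmetric matrix defined by
\begin{equation}\label{cell}
\langle\Ah z,z\rangle=\inf_\phi I_z(\phi),\qquad
I_z(\phi)=\EE\int_Q\int_{\rr^d}b(x,y)\bigl(\langle z,y-x\rangle+\phi(y)-\phi(x)\bigr)^2dy\,dx,
\end{equation}
where $\phi$ ranges over bounded stationary functions. For periodic sets this is the formula of \cite{BP1}.

\subsection{Notation}
The letters $c,C$ stand for positive constants that may change from line to line.

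$|\cdot|$ is the Euclidean norm or the Lebesgue measure, and $\#$ is the cardinality.

$\|x\|=\max_i|x_i|$, and $\Lambda_n=\{x\in\ZZ^d:\|x\|\le n\}$.

We write $x=(x',x_d)$ and identify $\ZZ^{d-1}$ with $\ZZ^{d-1}\times\{0\}$.

\subsection{Preliminaries on the cell problem}
Let $\mathcal H$ be the Hilbert space of stationary functions $V(x,y)$ with
$\|V\|_{\mathcal H}^2=\EE\int_Q\int_{\rr^d}bV^2$ finite. Let $\mathcal H_0$ be the closure of the set of
differences $\phi(y)-\phi(x)$ with $\phi$ bounded and stationary. We denote by $V_z$ the projection of
$\langle z,y-x\rangle$ on $\mathcal H_0^\perp$, and call $j_z=bV_z$ the {\em current}. Then
$\|V_z\|^2_{\mathcal H}=\langle\Ah z,z\rangle$.

\begin{lemma}\label{l_cur}
The current is antisymmetric, vanishes outside $E_\infty\times E_\infty$, and satisfies
\begin{equation}\label{cur}
\int_{\rr^d}j_z(x,y)\,dy=0\ \hbox{ for a.e.\ }x,\qquad
\EE\int_Q\int_{\rr^d}j_z(x,y)(y-x)\,dy\,dx=\Ah z .
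\end{equation}
\end{lemma}

\begin{proof}
The integrals converge absolutely by \eqref{ass-a}. By stationarity, $\EE\int_Q\int_{\rr^d}$ is unchanged
when $x$ and $y$ are exchanged, so $V_z$ is antisymmetric. Its orthogonality to $\mathcal H_0$ then gives
both identities.

Let $Z$ be the union of the clusters of diameter at most $n$. Since $\chi_Z(x)=\chi_Z(y)$ a.e.\ on
$\{b>0\}$, multiplication by $\chi_Z(x)$ preserves $\mathcal H_0$. Moreover $\chi_Z(x)\langle z,y-x\rangle$
is in $\mathcal H_0$: take $\phi(x)=\chi_Z(x)\langle z,x-\bar x\rangle$, where $\bar x$ is the barycentre
of the cluster of $x$. Hence $\chi_ZV_z$ is orthogonal to $V_z$, and so it vanishes. This holds for
every $n$.
\end{proof}

We denote by $u_q$ the mean of $u$ on $E\cap q$, or on $q$ if $|E\cap q|=0$.

\begin{lemma}\label{l_edge}
If $b_{qq'}\ge\kappa>0$, then
$(u_q-u_{q'})^2+\int_{E\cap q}(u-u_q)^2dx\le C_\kappa\,\cE(u;q\cup q')$.
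\end{lemma}

\begin{proof}
We have $|E\cap q|\ge\kappa/\|a\|_{L^1}$ and $2a_0|E\cap q|\int_{E\cap q}(u-u_q)^2\le\cE(u;q)$, and likewise
for $q'$. It remains to integrate the inequality
$$
\tfrac13(u_q-u_{q'})^2\le(u_q-u(x))^2+(u(x)-u(y))^2+(u(y)-u_{q'})^2
$$
against $b$ on $q\times q'$.
\end{proof}

\section{A connectedness theorem}\label{s_conn}
For $B\subset\ZZ^d$ let $\cF(B)$ be the $\sigma$-algebra generated by $E\cap(B+[-1,1]^d)$. In this section
$G$ is any stationary random graph whose vertex set is the product of $\ZZ^d$ and a countable set. The first
coordinate of a vertex $v$ is denoted by $[v]$. We assume that the subgraph $G_B$ induced on
$\{v:[v]\in B\}$ is $\cF(B)$-measurable, and we write `$v\lr w$ in $B$' if $v$ and $w$ belong to the same
component of $G_B$. The set $E$ only serves as a stationary source of randomness with a finite range of
dependence, so that what follows applies equally to any stationary finitely dependent bond percolation.

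Suppose that $G$ has almost surely exactly one unbounded component $G_\infty$. Fix an enumeration of the
vertices, and for $x\in\ZZ^d$ let $g(x)$ be the first vertex of $G_\infty$ in the enumeration translated
by $x$. Then $g$ is stationary, and
\begin{equation}\label{uniq}
\lim_{n\to\infty}\PP\bigl(g(0)\lr g(z)\hbox{ in }\Lambda_n\bigr)=1\qquad\hbox{for each fixed }z\in\ZZ^d.
\end{equation}
A {\em flow} is a stationary antisymmetric function $J(v,w)$, vanishing unless $vw$ is an edge of
$G_\infty$, such that
$$
\EE\sum_{[v]=0}\sum_w|J(v,w)|\,(1+|[w]|)<+\infty,\qquad \sum_wJ(v,w)=0\ \hbox{ for all }v.
$$
Its {\em mean} is the vector $\zeta=\EE\sum_{[v]=0}\sum_wJ(v,w)[w]$.

\begin{theorem}[connectedness theorem]\label{t_conn}
Assume {\rm(H1)} and {\rm(H2)}. If $G$ has a unique unbounded component and admits a flow with non-zero
mean, then
$$
\limsup_{L\to\infty}\ \PP\bigl(g(0)\lr g(Le_i)\hbox{ in }\Lambda_{5L}\hbox{ for all }i=1,\dots,d\bigr)=1.
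$$
\end{theorem}

After permuting the coordinates and multiplying $J$ by a constant, we have $\zeta_d=\|\zeta\|=1$. Let
$\pi x=x'-x_d\zeta'$ be the projection along $\zeta$, and define the {\em windows}
$$
W(s,\ell)=\{x\in\ZZ^d:\ x_d=s,\ \|\pi x\|\le\ell\}.
$$
Note that $W(s,\ell)\subset\Lambda_{s+\ell}$ for $s\ge0$.

We need a local version of $g$. By martingale convergence there are stationary maps $g_R$, $R\in\NN$, such
that $g_R(x)$ is $\cF(x+\Lambda_R)$-measurable, $[g_R(x)]\in x+\Lambda_R$, and $\PP(g_R(0)\ne g(0))\to0$ as
$R\to\infty$. In the rest of the section $r$ is an integer tending to infinity. By \eqref{uniq} we may
choose $R=R(r)\le r$ tending to infinity so slowly that
\begin{equation}\label{slow}
\PP\bigl(g(0)\lr g(3Re_d)\hbox{ in }\Lambda_r\bigr)\to1 .
\end{equation}
We write $\hat x=g_R(x)$. For a window $W$ and a component $\cC$ of some $G_B$, we set
$$
\nu_W(\cC)=\#\{x\in W:g(x)\in\cC\},\qquad \hat\nu_W(\cC)=\#\{x\in W:\hat x\in\cC\}.
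$$
If $\#W=O(r^{d-1})$, then
\begin{equation}\label{hat}
\EE\sum_\cC|\nu_W(\cC)-\hat\nu_W(\cC)|=o(r^{d-1}).
\end{equation}

The flow is used only in the following lemma.

\begin{lemma}[conservation of cross-sections]\label{l_cons}
Let $s<t$ and $\ell>0$ be fixed integer multiples of $r$. Let $B=B(r)$ be a finite set containing
$W(h,\ell)+\Lambda_R$ for all $s\le h\le t$. Then, summing over the components of $G_B$,
$$
\EE\sum_\cC\bigl|\nu_{W(s,\ell)}(\cC)-\nu_{W(t,\ell)}(\cC)\bigr|=o(r^{d-1}).
$$
By \eqref{hat}, either $\nu$ may be replaced by $\hat\nu$.
\end{lemma}

\begin{proof}
We work in the space $\ell^1$ indexed by the components of $G_B$, and write $Z\approx Z'$ if
$\EE\|Z-Z'\|_{\ell^1}=o(r^{d-1})$. Let ${\bf e}(x)$ be the unit vector of the component containing $g(x)$.
For an edge $vw$, let ${\bf e}(v,w)$ be the unit vector of the component containing $v$ or $w$. Both are $0$
if there is no such component.

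Choose $k\to\infty$ so slowly that $k=o(R)$ and that, with probability tending to $1$, all $g(z)$ with
$z\in\Lambda_k$ are connected in $\Lambda_R$. Fix $\psi_1\in C_c^\infty((-1,1)^{d-1};[0,1])$ and a smooth
function $\vartheta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. Set
$$
\psi(x)=\psi_1(\pi x/\ell)\,\psi_2(x_d),\qquad
\psi_2(h)=\vartheta\Bigl(\frac{h-s}k\Bigr)-\vartheta\Bigl(\frac{h-t}k\Bigr).
$$
The distance between the support of $\psi$ and $\ZZ^d\setminus B$ tends to infinity. With sums over
$x\in\ZZ^d$, we have $\sum_x|\nabla\psi(x)|\le Cr^{d-1}$ and $\sum_x|\psi(x+z)-\psi(x)|\le C|z|r^{d-1}$ for
all $z\in\ZZ^d$. Since $k\to\infty$, for fixed $z$ we also have
\begin{equation}\label{psi}
\sum_x\Bigl(|\psi(x+z)-\psi(x)-\langle z,\nabla\psi(x)\rangle|
+|\nabla\psi(x+z)-\nabla\psi(x)|\Bigr)=o(r^{d-1}).
\end{equation}

Testing the equation $\sum_wJ(v,w)=0$ with $\psi([v])\chi_\cC(v)$, for each component $\cC$, gives
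$$
\sum_{v,w}J(v,w)\bigl(\psi([w])-\psi([v])\bigr)\,{\bf e}(v,w)=0 .
$$
The terms with $|[w]-[v]|>n$ have total expected norm at most
$Cr^{d-1}\EE\sum_{[v]=0,\,|[w]|>n}|J(v,w)||[w]|$, which is an arbitrarily small multiple of $r^{d-1}$ for
large $n$. In the other terms we may replace ${\bf e}(v,w)$ by ${\bf e}([v])$. This follows from dominated
convergence, because every $v\in G_\infty$ is joined to $g([v])$ by a finite path. Using \eqref{psi} we get
$$
\sum_x\langle Y(x),\nabla\psi(x)\rangle\,{\bf e}(x)\approx0,\qquad\hbox{where}\quad
Y(x)=\sum_{[v]=x}\sum_wJ(v,w)([w]-x).
$$
The field $Y$ is stationary and integrable, with mean $\zeta$. For fixed $z$, the change of variable
$x\mapsto x-z$, together with \eqref{uniq} and \eqref{psi}, shows that $Y(x)$ may be replaced by $Y(x+z)$.
We average over $z\in\Lambda_n$, let $r\to\infty$ and then $n\to\infty$. By the mean ergodic theorem,
$Y(x)$ may be replaced by $\zeta$.

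Now $\langle\zeta,\nabla\psi(x)\rangle=\psi_1(\pi x/\ell)\psi_2'(x_d)$, since $\pi\zeta=0$. By the choice of
$k$ we obtain
$$
\sum_{x_d=s}\psi_1(\pi x/\ell)\,{\bf e}(x)\approx\sum_{x_d=t}\psi_1(\pi x/\ell)\,{\bf e}(x).
$$
The claim follows by letting $\psi_1$ increase to $1$ on $(-1,1)^{d-1}$.
\end{proof}

To measure the size of a typical cross-section, let $\mu(n)$ be a median of
$$
\sigma_n=\#\{y\in\Lambda_n:\ y_d=0,\ g(y)\lr g(0)\hbox{ in }\Lambda_n\}.
$$
For large $n$ we have $1\le\mu(n)\le(2n+1)^{d-1}$. Set
$$
M=\tfrac12\mu(r),\qquad H=\{x\in\Lambda_{8r}:x_d\ge-R\},\qquad
P=\{h\in\ZZ^{d-1}:\ \|h\|\le4r,\ \hat h\lr\hat0\hbox{ in }H\}.
$$
The set $P$ is $\cF(H)$-measurable. The next lemma says that connections made on one side of a hyperplane
already produce cross-sections of the typical size.

\begin{lemma}\label{l_foot}
For large $r$ we have $\PP(\#P\ge M)\ge c_0:=2^{-d-1}$.
\end{lemma}

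\begin{proof}
Take $B=\{x\in\Lambda_{6r}:x_d\ge-R\}$, and write $\nu=\nu_{W(r,2r)}$ and $\hat\nu=\hat\nu_{W(0,2r)}$. If
$x\in W(r,r)$, then $x+\Lambda_r$ lies in $B$ and its middle layer lies in $W(r,2r)$. Hence, with
probability at least $1/2$, $g(x)$ is in a component with $\nu\ge2M$. Therefore
$$
\EE\sum_\cC\nu\,\chi_{\{\nu\ge2M\}}\ge\tfrac12\#W(r,r)=(2^{-d}+o(1))\,\#W(0,2r).
$$
We have $\hat\nu\chi_{\{\hat\nu\ge M\}}\ge\nu\chi_{\{\nu\ge2M\}}-2|\nu-\hat\nu|$. By Lemma \ref{l_cons},
there is then $x\in W(0,2r)$ such that, with probability at least $c_0$, the component of $\hat x$ has
$\hat\nu\ge M$. Since $B\subset x+H$ and $W(0,2r)\subset x+\Lambda_{4r}$, stationarity gives the claim.
\end{proof}

The last ingredient is deterministic. Let $\lambda$ be a probability on $\ZZ^{d-1}$ with
$\lambda(h)\le1/M$ for all $h$. Let $W'\subset W''\subset W$ be boxes of $\ZZ^{d-1}$ with
$W'+{\rm supp}\,\lambda\subset W''$ and $W''+{\rm supp}\,\lambda\subset W$. For $S\subset W$, let
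$\partial S$ be the set of nearest-neighbour pairs in $W$ with exactly one point in $S$. We call $y\in W''$
{\em exposed} for $S$ if
$$
\lambda\{h:\chi_S(y+h)\ne\chi_S(y)\}>1/20 .
$$

\begin{lemma}[self-correction]\label{l_self}
Suppose that $\#\partial S\le M/2$ and that at most $M/20$ points are exposed. Then either all points of
$W'\cap S$ are exposed, or all points of $W'\setminus S$ are exposed.
\end{lemma}

\begin{proof}
For $x\in W'$ let $f(x)=\lambda\{h:x+h\in S\}$. Let $h,h'$ be independent with law $\lambda$. The point
$x+h$ is exposed with probability at most $1/20$, so $\chi_S(x+h)\ne\chi_S(x+h+h')$ with probability at
most $1/10$. The same holds with $h$ and $h'$ exchanged. Hence
$$
2f(x)(1-f(x))={\rm Prob}\bigl(\chi_S(x+h)\ne\chi_S(x+h')\bigr)\le1/5,
$$
and so $f(x)\notin[1/4,3/4]$. At neighbouring points the values of $f$ differ by at most
$\#\partial S/M\le1/2$. Thus either $f<1/4$ on all of $W'$, or $f>3/4$ on all of $W'$. These two cases give
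the two alternatives.
\end{proof}

We now explore the graph slab by slab. Fix $K\in\NN$ and set $L=10Kr$. For $0\le j\le K$ let
$$
s_j=10jr,\qquad \ell_j=2L-s_j,\qquad W_j=W(s_j,\ell_j),\qquad B_j=\{x\in\Lambda_{3L}:x_d\le s_j+R\}.
$$
Let $c_1=c_0/40$, $m=c_1M/240$ and $\Phi(t)=\min\{t,m\}$. Summing over the components of $G_{B_j}$, define
$$
\Sigma_j=\sum_\cC\Phi\bigl(\hat\nu_{W_j}(\cC)\bigr).
$$
The ratio $\Sigma_j/m$ counts the components seen on $W_j$, the small ones being counted in proportion to
their size. Since $\Phi$ is subadditive, $m\le\Sigma_j\le\#W_j$.

\begin{proposition}[merging]\label{p_merge}
There is $c_2\in(0,1)$, depending only on $d$, such that for $0\le j<K$
$$
\EE\Sigma_{j+1}-m\le(1-c_2)(\EE\Sigma_j-m)+o(r^{d-1}).
$$
\end{proposition}

\begin{proof}
Write $W=W_j$, $W''=W(s_j,\ell_j-5r)$ and $W'=W(s_j,\ell_{j+1})$. We divide $W$ into {\em classes} $S$
according to the component of $\hat y$ in $G_{B_j}$. This partition is $\cF(B_j)$-measurable. We abbreviate
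$\Phi(\#S)$ to $\Phi_S$, so that $\Sigma_j=\sum_S\Phi_S$.

Let $y^+=y+3Re_d$, and let $X$ be the set of $y\in W$ such that $\hat y$ and $\widehat{y^+}$ are not
connected in $B_{j+1}$. By \eqref{slow} and \eqref{uniq},
\begin{equation}\label{err}
\EE\,\#X=o(r^{d-1}),\qquad \EE\sum_S\#\partial S=o(r^{d-1}).
\end{equation}
For a component $\cD$ of $G_{B_{j+1}}$ put
$$
D=\{y\in W:\hat y\in\cD\},\qquad D^+=\{y\in W:\widehat{y^+}\in\cD\}.
$$
Each $D$ is a union of classes, and $\sum_\cD\#(D^+\setminus D)\le\#X$. We say that a class $S\subset D$ is
{\em merged} if $\#(D^+\setminus S)\ge3m$. Finally, let
$$
\Delta=\Sigma_j-\sum_\cD\Phi(\#(D\cap W'))\ge0 .
$$
Lemma \ref{l_cons}, applied in $B_{j+1}$ to the windows $W'$ and $W_{j+1}$, gives
\begin{equation}\label{drop}
\EE\Delta=\EE\Sigma_j-\EE\Sigma_{j+1}+o(r^{d-1}).
\end{equation}

\noindent{\bf Claim 1.} We have $\sum_{S\ {\rm merged}}\Phi_S\le2\Delta+2\#X$.

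Fix $\cD$, and put $\tau_\cD=\sum_{S\subset D}\Phi_S$ and $\delta_\cD=\tau_\cD-\Phi(\#D)\ge0$. Since
$\sum_\cD\delta_\cD\le\Delta$, it is enough to show that the merged classes in $D$ contribute at most
$2\delta_\cD+2\#(D^+\setminus D)$. If $\tau_\cD\ge2m$, then $\tau_\cD\le2\delta_\cD$ and we are done. We are
also done if $\tau_\cD<2m$ and $\#(D^+\setminus D)\ge m$. In the remaining case, a merged class $S$ has
$\#(D\setminus S)>2m>\tau_\cD$, so that $D\setminus S$ contains a class with more than $m$ points. There is
only one such class in $D$, because $\tau_\cD<2m$, and it is therefore not merged. Hence the merged classes
contribute at most $\tau_\cD-m=\delta_\cD$. This proves Claim 1.

\smallskip
We set aside three kinds of classes.
\begin{itemize}
\item[(a)] Those with $\#(S\cap W')<\Phi_S/2$. They contribute at most $2\Delta$ to $\Sigma_j$, since
$\Delta\ge\sum_S(\Phi_S-\Phi(\#(S\cap W')))$.
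\item[(b)] Those with $\#\partial S>M/2$. They contribute at most $\sum_S\#\partial S$.
\item[(c)] Those with $\#(W'\setminus S)\le M/20$. Since $\#W'>M$ there is at most one, and it contributes
at most $m$.
\end{itemize}
We call the other classes {\em regular}. The family of regular classes is $\cF(B_j)$-measurable.

\smallskip
\noindent{\bf Claim 2.} For large $r$, every regular class satisfies
$$
\EE\bigl[\Phi_S\,\chi_{\{S\ {\rm merged}\}}+2\#(X\cap S)\ \big|\ \cF(B_j)\bigr]\ge\tfrac12c_1\Phi_S .
$$

Let $\lambda$ be the law of a uniformly chosen point of $P$, conditionally on $\#P\ge M$. Then
$\lambda\le1/M$, and $\lambda$ is supported in $\{\|h\|\le4r\}$. Let $Z$ be the set of points exposed for
$S$. We have
\begin{equation}\label{two}
\#(Z\cap S)\ge\Phi_S/2\qquad\hbox{or}\qquad\#(Z\setminus S)\ge M/40 .
\end{equation}
This is clear if $\#Z>M/20$. Otherwise Lemma \ref{l_self} applies, as $S$ is not of kind (b). Since $S$ is
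not of kind (c), it gives $S\cap W'\subset Z$. Since $S$ is not of kind (a), \eqref{two} follows.

For $y\in W''$ let $P_y$ be the set of $h\in\ZZ^{d-1}$ with $\|h\|\le4r$ and
$\widehat{y^++h}\lr\widehat{y^+}$ in $y^++H$. It has the law of $P$. The set $y^++H$ is contained in
$B_{j+1}$ and is at distance at least $R$ from $B_j$. By (H2), $P_y$ is independent of $\cF(B_j)$ for large
$r$. Let $\mathcal A_y$ be the event that at least $M/40$ points $h\in P_y$ satisfy
$\chi_S(y+h)\ne\chi_S(y)$. Suppose that $y$ is exposed. Given $\cF(B_j)$ and $\#P_y\ge M$, the proportion of
such points in $P_y$ has mean larger than $1/20$, so it is at least $1/40$ with probability at least $1/40$.
By Lemma \ref{l_foot},
$$
\PP(\mathcal A_y\,|\,\cF(B_j))\ge c_1\qquad\hbox{for all }y\in Z.
$$

In the first case of \eqref{two}, let $N$ be the number of $y\in Z\cap S$ for which $\mathcal A_y$ occurs.
If one of these points is not in $X$, then $y+P_y\subset D^+$, so that $\#(D^+\setminus S)\ge M/40\ge3m$ and
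$S$ is merged. Hence
$$
\Phi_S\frac{N}{\#(Z\cap S)}\le\Phi_S\,\chi_{\{S\ {\rm merged}\}}+2\#(X\cap S),
$$
and the left-hand side has conditional mean at least $c_1\Phi_S$.

In the second case, let $N$ be the number of $y\in Z\setminus S$ for which $\mathcal A_y$ occurs. With
conditional probability at least $c_1/2$ we have $N\ge\frac12c_1\#(Z\setminus S)\ge3m$. Suppose that this
happens and that $\#(X\cap S)<M/40$. For each of these $N$ points there is $h\in P_y$ with
$y+h\in S\setminus X$, and therefore $y\in D^+\setminus S$. So $S$ is merged. If instead
$\#(X\cap S)\ge M/40$, then $\#(X\cap S)\ge\Phi_S$. This proves Claim 2.

\smallskip
Adding the contributions of all classes, and using the two claims and \eqref{err}, we get
$$
\EE\Sigma_j\le m+(2+4/c_1)\,\EE\Delta+o(r^{d-1}).
$$
By \eqref{drop}, the proposition holds with $c_2=(2+4/c_1)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t_conn}}]
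Here $c$ and $C$ depend only on $d$. For fixed $K$ and large $r$, Proposition \ref{p_merge} gives
\begin{equation}\label{up}
\EE\Sigma_K-m\le C(1-c_2)^KL^{d-1}.
\end{equation}
Since $1\le\mu(n)\le(2n+1)^{d-1}$, there are arbitrarily large $r$ with
$\mu(5L)=\mu(50Kr)\le(50K)^d\mu(r)$. We only consider such $r$.

For $x\in W_K$ we have $B_K\subset x+\Lambda_{5L}$. Hence, with probability at least $1/2-o(1)$, $g(x)$ lies
in a component of $G_{B_K}$ with $\nu_{W_K}\le\mu(5L)$. Writing $\Phi(\nu)=\nu\min\{1,m/\nu\}$ and using
\eqref{hat}, we find
$$
\EE\Sigma_K\ge\tfrac12\#W_K\min\{1,m/\mu(5L)\}-o(r^{d-1})\ge cK^{-d}L^{d-1}.
$$
If $K$ is large, comparison with \eqref{up} forces $m\ge cK^{-d}L^{d-1}$. Markov's inequality for
$\Sigma_K-m\ge0$ then gives
$$
\PP(\Sigma_K\ge2m)\le CK^d(1-c_2)^K .
$$

Suppose that $\Sigma_K<2m$. Since $\#W_K\ge2m$, one component $\cC$ of $G_{B_K}$ contains $\hat x$ for all
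but at most $m$ points of $W_K=W(L,L)$. Note that $m\le(2r+1)^{d-1}\le CL^{d-1}/K$. Let
$W^*=W(0,L)\cup W(L,L)$. By \eqref{hat} and Lemma \ref{l_cons},
$$
\EE\bigl[\chi_{\{\Sigma_K<2m\}}\,\#\{x\in W^*:g(x)\notin\cC\}\bigr]\le CL^{d-1}/K .
$$
For each $i\le d$ there are at least $L^{d-1}$ points $x$ such that both $x$ and $x+Le_i$ are in $W^*$; for
$i=d$ this uses $\|\zeta'\|\le1$. For these points $B_K\subset x+\Lambda_{5L}$. Averaging over them and
using stationarity, we see that $g(0)$ and $g(Le_i)$ fail to be connected in $\Lambda_{5L}$ with probability
at most $CK^d(1-c_2)^K+C/K$. Since $K$ is arbitrary, the theorem follows.
\end{proof}

\section{An extension theorem}\label{s_ext}
For an operator $T$ we write $T_\e u(x)=T(u(\e\,\cdot))(x/\e)$. Functions in $L^2(\Omega)$ are extended by
zero.

\begin{theorem}[extension theorem]\label{t_ext}
Assume {\rm(H1)--(H3)} and $\Ah\ne0$. There exist deterministic constants $L\in\NN$, $C_0$ and $C_K$, random
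sets $E^K$ increasing to $E_\infty$ as $K\to\infty$, and a random linear operator
$T:L^2_{\rm loc}(\rr^d)\to H^1_{\rm loc}(\rr^d)$ with the following properties.
\begin{itemize}
\item[\rm(i)] Almost surely, for all bounded open sets $\Omega'\Subset\Omega$, all $K\in\NN$ and all
sufficiently small $\e$, the inequalities \eqref{ext-intro} hold for every $u\in L^2_{\rm loc}(\rr^d)$.
\item[\rm(ii)] The sets $E^K$ are stationary under $L\ZZ^d$. If $u(x)-\langle z,x\rangle$ is bounded and
stationary, then $Tu(x)-\langle z,x\rangle$ is bounded and stationary under $L\ZZ^d$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
Let $v=u$ on $\e E^K$ and $v=T_\e u$ elsewhere. Applying \eqref{ext-intro} on a set slightly larger than
$\Omega'$, we get
$$
\frac1{\e^{d+2}}\int_{(\Omega'\times\Omega')\cap\{|x-y|\le\e\}}(v(y)-v(x))^2dy\,dx\le C_K'F_\e(u),
$$
which is the form of the estimate in \cite{BP1}. For periodic sets the construction gives $E^K=E_\infty$ for
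large $K$. For random sets one cannot expect this, since $E_\infty$ may have arbitrarily long dead ends.
\end{remark}

We first show how to fill a sparse random set of defects, of unbounded size, at a bounded cost.

\begin{lemma}\label{l_fill}
There are $p_*,C>0$, depending only on $d$, with the following property. Let $X_0\subset\ZZ^d$ be a
stationary random set whose restrictions to sets at distance larger than $12\sqrt d$ are independent, and
let $\PP(0\in X_0)\le p_*$. Then there is a linear map from functions $U:\ZZ^d\to\rr$ to functions
$w\in H^1_{\rm loc}(\rr^d)$, which depends on $X_0$ in a stationary way, and there is a stationary set of
{\em safe} sites in $\ZZ^d\setminus X_0$ of density at least $1/2$, such that almost surely:
\begin{itemize}
\item[\rm(a)] there is $\delta_N=o(N)$ such that, for large $N$, all open sets $O\subset B(0,N)$ and
all $U$,
$$
\int_O|\nabla w|^2dx\le C\sum_{n\notin X_0,\ \dist(n,O)\le\delta_N}\ \sum_{i=1}^d(U_{n+e_i}-U_n)^2;
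$$
\item[\rm(b)] if $n$ is safe, then $w$ is the multilinear interpolation of $U$ on $n+[0,1]^d$;
\item[\rm(c)] $\|w-f\|_{L^\infty}\le\sup_n|U_n-f(n)|$ for every affine function $f$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $\alpha_0=20\sqrt d$, $\beta_k=2^{k+4}\alpha_k$, $\alpha_{k+1}=10\beta_k$, and
$$
X_{k+1}=\{x\in X_k:\ \alpha_k<|x-y|\le\beta_k\hbox{ for some }y\in X_k\}.
$$
The event $\{x\in X_k\}$ depends only on $X_0$ within distance $\sum_{j<k}\beta_j\le\alpha_k/5$ of $x$. It
is thus independent of $\{y\in X_k\}$ if $|x-y|>\alpha_k$. So $p_k=\PP(0\in X_k)$ satisfies
$p_{k+1}\le(3\beta_k)^dp_k^2$. Since $\log\beta_k=O(k^2)$, we obtain
\begin{equation}\label{pk}
p_k\le(C_1p_*)^{2^k}
\end{equation}
with $C_1=C_1(d)$. Choose $p_*$ so that $\sum_k(3\beta_k)^d(C_1p_*)^{2^k}\le1/2$. Call $n$ safe if
$\dist(n,X_k)>\beta_k$ for all $k\ge0$. This has probability at least $1/2$.

On $X_k\setminus X_{k+1}$ the relation $|x-y|\le\alpha_k$ is an equivalence with finite classes. Let $I_k$
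consist of the lexicographically first point of each class. For $x\in I_k$ put $B_x=B(x,\beta_k/2)$ and
$B_x'=B(x,2\alpha_k)$, and let $H_k=\bigcup_{y\in X_k}B(y,\alpha_k)$. By construction the balls $B_x$,
$x\in I_k$, are disjoint, and
\begin{equation}\label{isl}
H_k\cap B_x\subset B_x',\qquad H_k\setminus H_{k+1}\subset\bigcup_{x\in I_k}B_x' .
\end{equation}
Let $w_0$ be the multilinear interpolation of $U$. We obtain $w_{k+1}$ from $w_k$ by replacing it, in each
$B_x$ with $x\in I_k$, by the harmonic function $h$ with the same trace.

To estimate $h$, extend $w_k$ from $B_x\setminus B'_x$ to a function $\tilde w\in H^1(B_x)$ with
$\|\nabla\tilde w\|_{L^2(B'_x)}\le C\|\nabla w_k\|_{L^2(B_x\setminus B'_x)}$. Since $|\nabla h|^2$ is
subharmonic and $d\ge2$, we have $\|\nabla h\|_{L^2(B_x')}\le2^{-k}\|\nabla h\|_{L^2(B_x)}$. The identity
$\int_{B_x}|\nabla h|^2=\int_{B_x}\langle\nabla h,\nabla\tilde w\rangle$ then gives
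$$
\|\nabla h\|_{L^2(B_x)}\le(1+C2^{-k})\|\nabla w_k\|_{L^2(B_x\setminus B_x')} .
$$
Let $O^t$ denote the $t$-neighbourhood of $O$. By \eqref{isl},
\begin{equation}\label{step}
\int_{O\setminus H_{k+1}}|\nabla w_{k+1}|^2dx\le(1+C2^{-k})^2\int_{O^{\beta_k}\setminus H_k}|\nabla w_k|^2dx .
\end{equation}

By \eqref{pk} and the Borel--Cantelli lemma, almost surely $X_k\cap B(0,2\beta_{k+1})=\emptyset$ for large
$k$. For large $N$ take $k$ with $\beta_k<N\le\beta_{k+1}$. Then $B(0,N)$ does not meet $H_k$, and $w_j=w_k$
on it for all $j\ge k$. This defines $w=\lim_jw_j$. The product of the factors in \eqref{step} converges, so
that
$$
\int_O|\nabla w|^2dx\le C\int_{O^{\alpha_k/5}\setminus H_0}|\nabla w_0|^2dx\qquad\hbox{for }O\subset B(0,N).
$$
A unit cell that is not contained in $H_0$ has no corner in $X_0$. This proves (a) with
$\delta_N=\alpha_k\le2^{-k}N$. Property (b) holds because the cell of a safe site meets none of the balls
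$B_x$, and (c) follows from the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t_ext}}]
Let $G$ be the graph of $E$, and take $z$ with $\Ah z\ne0$. By Lemma \ref{l_cur} and ergodicity, $E_\infty$
is almost surely non-empty and $J(q,q')=\int_q\int_{q'}j_z$ is a flow. Its mean is $\Ah z$, because the
function equal to $x-[q]$ on each cube $q$ is bounded and stationary. Thus Theorem \ref{t_conn} applies.

Fix $R$ with $(d+1)\PP(g_R(0)\ne g(0))<p_*/3$. Then fix $L>\max\{2R+1,\varrho\}$ such that the event in
Theorem \ref{t_conn} has probability larger than $1-p_*/3$. Put $v_n=g_R(Ln)$. Call $n\in\ZZ^d$ {\em good}
if, for each $i$, the cubes $v_n$ and $v_{n+e_i}$ are joined in $G_{Ln+\Lambda_{5L}}$ by a path with weights
larger than $\kappa$. Let $X_0$ be the set of the other sites. For small $\kappa>0$ we have
\begin{equation}\label{crit}
\PP(0\in X_0)<p_* .
\end{equation}
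Whether $n$ is good depends only on $E\cap(Ln+[-6L,6L]^d)$, so Lemma \ref{l_fill} applies. Given $u$, let
$U_n=u_{v_n}$, let $w$ be the corresponding function, and set $Tu(x)=w(x/L)$. If $n$ is good, Lemma
\ref{l_edge} gives
$$
(U_{n+e_i}-U_n)^2\le C\,\cE(u;Ln+[-6L,6L]^d).
$$
The first inequality in \eqref{ext-intro} follows from (a) by scaling. The statement on $Tu$ in (ii) follows
from (c).

We say that a cube $q$ is {\em $K$-linked} if, for some safe site $n$ with $\|Ln-[q]\|\le K$, it is joined
to $v_n$ in $G_{[q]+\Lambda_K}$ by a path of positive length with weights larger than $1/K$. Let $E^K$ be
the union of the sets $E\cap q$ over the $K$-linked cubes. If $n$ is safe and $u$ is the characteristic
function of the cluster of $v_n$, then $u$ has zero energy and $Tu$ is constant. By (b), the cubes $v_{n'}$
of all safe sites $n'$ lie in the same component, which is therefore unbounded. By (H3), $E^K$ increases to
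$E_\infty$.

Finally, let $q$ be $K$-linked through $n$, and let $O_q=[q]+(-K-2L,K+2L)^d$. Lemma \ref{l_edge} gives the
first of the inequalities
$$
\int_{E\cap q}|u-U_n|^2dx\le C_K\,\cE(u;O_q),\qquad \int_q|Tu-U_n|^2dx\le C_K\int_{O_q}|\nabla Tu|^2dx .
$$
The second follows from Poincar\'e's inequality, since $Tu$ is multilinear on $Ln+[0,L]^d$ with value $U_n$
at $Ln$. We sum over $q$, rescale, and use the first inequality in \eqref{ext-intro} on a set between
$\Omega'$ and $\Omega$. This proves the second inequality in \eqref{ext-intro}.
\end{proof}

\begin{remark}\label{r_stat}\rm
Let $u(x)=\langle z,x\rangle+\phi(x)$ with $\phi$ bounded and stationary. Apply (i) to $\e u(x/\e)$, use the
ergodic theorem, and let $\Omega'$ increase to $\Omega$. Writing $\langle\!\langle f\rangle\!\rangle
=L^{-d}\EE\int_{LQ}f$, we get from this and from (ii) that
\begin{equation}\label{stat}
\langle\!\langle|\nabla Tu|^2\rangle\!\rangle\le C_0I_z(\phi),\qquad
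\langle\!\langle\chi_{E^K}|u-Tu|^2\rangle\!\rangle\le C_KI_z(\phi),\qquad
\langle\!\langle\nabla Tu\rangle\!\rangle=z .
\end{equation}
Once $g_R$, $L$ and $\kappa$ are fixed, the construction of $T$ and $E^K$ and the relations \eqref{stat} use
only (H1), (H2) and \eqref{crit}. They hold with the same constants for every law with these properties and
the same $\varrho$.
\end{remark}

\section{Homogenization}\label{s_hom}
In this section $\Omega$ is a bounded connected open set with Lipschitz boundary. The energy gives no
control on bounded clusters, which leads to the following notion of convergence.

\begin{definition}\label{d_conv}
We say that $u_\e$ converges to $u$ {\em on the cluster} if
$\int_{\Omega\cap\e E_\infty}\min\{|u_\e-u|,1\}\,dx\to0$.
\end{definition}

If $E_\infty\ne\emptyset$ the limit is unique, since $\chi_{\e E_\infty}$ converges weakly to a positive
constant.

\begin{theorem}[dichotomy and homogenization]\label{t_hom}
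Assume {\rm(H1)--(H3)}. Then one of the following two cases occurs.
\begin{itemize}
\item[\rm(i)] $\Ah=0$. Almost surely, for every $u\in L^2(\Omega)$ there are $u_\e\to u$ in $L^2(\Omega)$
with $F_\e(u_\e)\to0$.
\item[\rm(ii)] $\Ah$ is positive definite. Almost surely, every sequence with $F_\e(u_\e)$ bounded and
$\e\to0$ converges on the cluster, up to subsequences and additive constants, to a function in
$H^1(\Omega)$. For this convergence $F_\e$ $\Gamma$-converges to the functional \eqref{Fhom}, with domain
$H^1(\Omega)$.
\end{itemize}
\end{theorem}

The following examples show that neither (H3) nor (H2) can be removed, and that case (i) is not the same as
the absence of percolation.

\begin{example}\label{ex}\rm
Let $d=2$ and $a=\chi_{B(0,1/10)}$.

(1) The stripes $E=\{\dist(x_2,\ZZ)<1/4\}$ satisfy (H1) and (H2). We have $\Ah e_2=0$, while for $z=e_1$ the
function $\phi=0$ is optimal. Hence $\Ah$ has rank one.

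(2) Let $p_h$, $h\in\ZZ$, be independent and uniform on $(0,1)$. Given these numbers, add to the stripes
each bridge $(n-\frac14,n+\frac14)\times[h,h+1]$, $n\in\ZZ$, independently with probability $p_h$. The
resulting set is connected, stationary and ergodic, and $\langle\Ah e_1,e_1\rangle>0$ by comparison with
(1). Test with functions that are constant on each stripe and increase by $t_h$ along the bridges of level
$h$. This gives $\langle\Ah e_2,e_2\rangle\le C\,\EE[p_0t_0^2]$ whenever $t_h-1$ is the increment of a
bounded stationary sequence, and hence, by the mean ergodic theorem, for every bounded stationary sequence
$t_h$ of mean one. The infimum of $\EE[p_0t_0^2]$ is $1/\EE[1/p_0]=0$. So $\Ah$ has rank one.

(3) Join each $n\in\ZZ^2$ to either $n+e_1$ or $n+e_2$, independently and with equal probabilities, and let
$E$ be the $1/10$-neighbourhood of these segments. The directed paths are coalescing random walks, and so
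are the dual paths. Hence the segments form a single tree, in which each edge cuts off a finite part. Thus
(H1)--(H3) hold and $E=E_\infty$. By \eqref{cur} the total current through each edge is zero, and $\Ah=0$.
\end{example}

We prove the two $\Gamma$-convergence inequalities separately. In both, the exceptional event is that of the
ergodic theorem for countably many fixed stationary functions.

\begin{proposition}[lower bound]\label{p_low}
Almost surely, for every sequence $\e\to0$ and all $u_\e$ converging on the cluster to some
$u\in H^1(\Omega)$, we have $\liminf_{\e}F_\e(u_\e)\ge F_{\rm hom}(u)$.
\end{proposition}

\begin{proof}
Truncations do not increase $F_\e$, so we may assume that $u_\e$ and $u$ are uniformly bounded. Let
$\psi\in C_c^\infty(\Omega;\rr^d)$. Denote by $b^\e$, $V_i^\e$ and $j_i^\e$ the values of $b$, $V_{e_i}$ and
$j_{e_i}$ at $(x/\e,x/\e+\xi)$. Adding to $F_\e$ the interactions between ${\rm supp}\,\psi$ and
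$\rr^d\setminus\Omega$ costs at most $C\e^{-2}\int_{\{|\xi|>c/\e\}}a=o(1)$. The inequality $s^2\ge2st-t^2$
then gives
$$
F_\e(u_\e)+o(1)\ge2\sum_i\iint j_i^\e\,\psi_i(x)\frac{u_\e(x+\e\xi)-u_\e(x)}\e\,d\xi\,dx
-\iint b^\e\Bigl(\sum_i\psi_i(x)V_i^\e\Bigr)^2d\xi\,dx .
$$
The last integral tends to $\int_\Omega\langle\Ah\psi,\psi\rangle$. By antisymmetry and \eqref{cur}, the
$i$-th integral in the first sum equals
$$
-\iint j_i^\e\,u_\e(x)\frac{\psi_i(x+\e\xi)-\psi_i(x)}\e\,d\xi\,dx
=-\int_\Omega u_\e(x)\langle Y_i(x/\e),\nabla\psi_i(x)\rangle\,dx+o(1),
$$
where $Y_i(x)=\int j_{e_i}(x,y)(y-x)\,dy$. Here we have used the Cauchy--Schwarz inequality, \eqref{ass-a},
and the bound $C|\xi|\min\{1,\e|\xi|\}$ on the Taylor remainder. The field $Y_i(\cdot/\e)$ vanishes outside
$\e E_\infty$ and tends to $\Ah e_i$ weakly in $L^2(\Omega)$. Therefore
$$
\liminf_\e F_\e(u_\e)\ge\int_\Omega\bigl(2\langle\Ah\psi,\nabla u\rangle-\langle\Ah\psi,\psi\rangle\bigr)dx .
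$$
We conclude by letting $\psi\to\nabla u$ in $L^2(\Omega)$.
\end{proof}

\begin{proposition}[upper bound]\label{p_up}
Almost surely, for every $u\in H^1(\Omega)$ there are $u_\e\to u$ in $L^2(\Omega)$ with
$\limsup_\e F_\e(u_\e)\le F_{\rm hom}(u)$.
\end{proposition}

\begin{proof}
By density we may take $u\in C_c^\infty(\rr^d)$. Let $\phi_1,\dots,\phi_d$ be bounded and stationary, and
set
$$
u_\e(x)=u(x)+\e\sum_i\phi_i(x/\e)\partial_iu(x),\qquad \tilde V_i(x,y)=y_i-x_i+\phi_i(y)-\phi_i(x).
$$
The quotient $(u_\e(x+\e\xi)-u_\e(x))/\e$ differs from $\sum_i\partial_iu(x)\tilde V_i(x/\e,x/\e+\xi)$ by at
most $C(1+|\xi|)\min\{1,\e|\xi|\}$. By \eqref{ass-a} and the ergodic theorem,
$$
\limsup_\e F_\e(u_\e)\le\int_\Omega\Bigl\|\sum_i\partial_iu(x)\tilde V_i\Bigr\|^2_{\mathcal H}dx .
$$
Now let $\tilde V_i\to V_{e_i}$ in $\mathcal H$ along a fixed sequence, and use a diagonal argument.
\end{proof}

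\begin{proof}[Proof of Theorem {\rm\ref{t_hom}}]
If $\Ah=0$, then (i) follows from Proposition \ref{p_up} and the density of $H^1(\Omega)$ in $L^2(\Omega)$.
Otherwise Theorem \ref{t_ext} applies. By \eqref{stat} and Jensen's inequality, $|z|^2\le C_0I_z(\phi)$ for
all $z$ and $\phi$. Hence $\Ah$ is positive definite.

Let $F_\e(u_\e)$ be bounded. By the first inequality in \eqref{ext-intro}, there are constants $c_\e$ such
that a subsequence of $T_\e u_\e-c_\e$ converges in $L^2_{\rm loc}(\Omega)$ to a function $u$ with
$\nabla u\in L^2(\Omega)$. As $\Omega$ is Lipschitz, $u\in H^1(\Omega)$. The density of
$E_\infty\setminus E^K$ tends to zero as $K\to\infty$, so the second inequality shows that $u_\e-c_\e\to u$
on the cluster. In particular, any limit of a sequence with bounded energy is in $H^1(\Omega)$. The
$\Gamma$-convergence now follows from the two propositions.
\end{proof}

\section{Continuity of the homogenized matrix}
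\begin{theorem}[continuity theorem]\label{t_cont}
Let $\PP_n$ and $\PP$ satisfy {\rm(H1)} and {\rm(H2)} with the same $\varrho$, and let $\PP_n\to\PP$ weakly
on $\mathcal X$. If $\PP$ satisfies {\rm(H3)}, then $\Ah(\PP_n)\to\Ah(\PP)$.
\end{theorem}

Hypothesis (H3) is needed here too. If we remove from the stripes of Example \ref{ex} each unit square
centred on $\ZZ^2$, independently with probability $1/n$, then all clusters are bounded and the matrix is
zero for every $n$.

\begin{proof}
Write $A_n$ and $A$ for the matrices, and fix $z$. A bounded stationary $\phi$ is determined by the map
$E\mapsto\phi|_Q\in L^2(Q)$. This map can be approximated in $L^2(\PP)$ by continuous maps whose values obey
the same pointwise bound. For such maps the double integral in \eqref{cell} is a bounded continuous function
of $E$. Hence $\limsup_n\langle A_nz,z\rangle\le\langle Az,z\rangle$. This proves the theorem if $A=0$.

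Let $A\ne0$. We first show that the construction of Section \ref{s_ext} is stable. The sets with negligible
boundary form an algebra that generates the Borel sets. Hence, after changing $g_R$ on a local event of
small probability, we may assume that $E\mapsto g_R(0)$ is constant near $\PP$-almost every $E$. The weights
$b_{qq'}$ are continuous functions of $E$, and we choose $\kappa$ so that it is not an atom of any of them.
Then the event $\{0\in X_0\}$ has a $\PP$-negligible boundary, and \eqref{crit} holds for $\PP_n$ when $n$
is large. By Remark \ref{r_stat}, the relations \eqref{stat} hold for $\PP_n$ with uniform constants.

By Skorokhod's theorem we realize $\PP_n$ and $\PP$ by sets $E_n$ and $E$ with $E_n\to E$ almost surely. For
fixed $x$ and $k$, the event $\{x\in X_k\}$ eventually has the same outcome for $E_n$ and $E$. Since
\eqref{pk} is uniform in $n$, the probability that a given site is safe for $E$ but not for $E_n$ tends to
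zero. The other conditions defining $K$-linked cubes are almost surely preserved as well. So
\begin{equation}\label{cores}
\EE\,|O\cap(E^K\setminus E_n^K)|\to0\qquad\hbox{for every $K$ and every bounded set $O$.}
\end{equation}

Choose $u_n(x)=\langle z,x\rangle+\phi_n(x)$, with $\phi_n$ optimal up to $1/n$ in the cell problem for
$\PP_n$. Let $\Omega=(0,1)^d$ and $1/\e\in L\NN$. With $T$ the operator of $E_n$, set
$$
u_{n,\e}(x)=\e u_n(x/\e)-c_{n,\e},\qquad w_{n,\e}(x)=\e\,Tu_n(x/\e)-c_{n,\e},
$$
where the constant is chosen so that $\int_\Omega w_{n,\e}=0$. By \eqref{stat},
$$
\EE\int_{\Omega\cap\e E_\infty}\min\{|u_{n,\e}-w_{n,\e}|,1\}\,dx
\le C'_K\e+\EE|\Omega\cap\e(E_\infty\setminus E^K)|+\EE|\Omega\cap\e(E^K\setminus E_n^K)| .
$$
The middle term does not depend on $\e$ and vanishes as $K\to\infty$. By \eqref{cores}, the left-hand side
thus tends to zero if we let first $n\to\infty$ and then $\e\to0$. Let $b_n$ be the kernel associated with
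$E_n$. We pass to a subsequence realizing $\liminf_n\langle A_nz,z\rangle$, choose $\e=\e_n\to0$ slowly
enough, and pass to a further subsequence, so that almost surely
\begin{equation}\label{diag}
\int_{\Omega\cap\e E_\infty}\min\{|u_{n,\e}-w_{n,\e}|,1\}\,dx\to0,\qquad
\e^{d-2}\int_{\Omega/\e}\int_{\Omega/\e}|b_n-b|\to0 .
\end{equation}

Let $F^n_\e$ be the energy on $E_n$. For $\tau>0$ define
$$
Z_n=F^n_\e(u_{n,\e})+\int_\Omega\bigl(\tau|\nabla w_{n,\e}|^2-2\langle Az,\nabla w_{n,\e}\rangle
+\langle Az,z\rangle\bigr)dx .
$$
Then $Z_n\ge\frac\tau2\|\nabla w_{n,\e}\|^2_{L^2(\Omega)}-C_\tau$. We claim that $\liminf_nZ_n\ge0$ almost
surely. Indeed, along a subsequence on which $Z_n$ is bounded we may assume that $w_{n,\e}\rightharpoonup w$
in $H^1(\Omega)$. By \eqref{diag}, $u_{n,\e}\to w$ on the cluster of $E$, and the energies $F_\e^n$ and
$F_\e$ of any fixed truncation of $u_{n,\e}$ differ by $o(1)$. We apply Proposition \ref{p_low} to the
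truncations and then let their level tend to infinity. It follows that the lower limit of $Z_n$ along this
subsequence is at least $\int_\Omega\langle A(\nabla w-z),\nabla w-z\rangle\ge0$, as claimed.

Fatou's lemma and \eqref{stat} now give
$$
0\le\liminf_n\EE Z_n\le\liminf_n\langle A_nz,z\rangle+C\tau-\langle Az,z\rangle .
$$
Letting $\tau\to0$ completes the proof.
\end{proof}

\section{Local energies}
We finally turn to the classical Neumann problem. Let $E$ be a random open set, in the sense that the events
$\{\overline B\subset E\}$ are measurable for all balls $B$. Define
$$
\langle A_{\rm loc}z,z\rangle=\inf_\phi\EE\int_{Q\cap E}|z+\nabla\phi|^2dx,
$$
where $\phi$ ranges over the bounded stationary functions that are locally Lipschitz in $E$.

\begin{theorem}\label{t_loc}
If $E$ satisfies {\rm(H1)} and {\rm(H2)} and has at most one unbounded connected component, then
$A_{\rm loc}$ is either zero or positive definite.
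\end{theorem}

\begin{proof}
Suppose that $A_{\rm loc}z_0\ne0$. In the space of square-integrable stationary fields on $E$, let $j$ be
the projection of $z_0$ on the orthogonal complement of the admissible gradients. As in Lemma \ref{l_cur},
$\EE\int_{Q\cap E}j=A_{\rm loc}z_0$, and $j$ vanishes on the bounded components of $E$.

Let the vertices $v$ with $[v]=x$ be the components $O_v$ of $E\cap(x+(-1,1)^d)$. We number them by the
first rational point in $O_v-x$, unused numbers being isolated vertices, and we join two of them when they
intersect. This graph has a unique unbounded component. Set
$\theta_v(y)=\chi_{O_v}(y)\prod_i(1-|y_i-x_i|)$. These functions are locally Lipschitz in $E$, with bounded
gradients, and on $E$ they satisfy $\sum_v\theta_v=1$ and $\sum_v[v]\theta_v(y)=y$. Testing with
$\phi=\sum_vf_v\theta_v$, where $f_v$ is the sign of $\int_E\langle j,\nabla\theta_v\rangle$, shows that all
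these integrals vanish. It follows that
$$
J(v,w)=\frac12\int_E\langle j,\theta_v\nabla\theta_w-\theta_w\nabla\theta_v\rangle\,dx
$$
is a flow. Its mean is $A_{\rm loc}z_0$, because
$\sum_{v,w}\theta_v\langle j,\nabla\theta_w\rangle([w]-[v])=j$. So Theorem \ref{t_conn} applies, and we
choose $R$, $L$ and $v_n$ as in Section \ref{s_ext}.

Fix a list of the rational balls. Attach to each vertex $v$ the first ball of the list, translated by $[v]$,
whose closure lies in $O_v$. Call $n$ good if, for each $i$, the balls of $v_n$ and $v_{n+e_i}$ are the ends
of a chain of overlapping balls with closures in $E\cap(Ln+(-6L,6L)^d)$, taken among the first $N$ balls of
the list translated by $Ln$. For large $N$ we have \eqref{crit}.

Given $z$ and $u(x)=\langle z,x\rangle+\phi(x)$, let $U_n$ be the mean of $u$ on the ball of $v_n$, or
$\langle z,Ln\rangle$ if $v_n$ is an unused number. Then $U_n-\langle z,Ln\rangle$ is bounded. For good $n$,
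Poincar\'e's inequality gives
$$
(U_{n+e_i}-U_n)^2\le C\int_{E\cap(Ln+(-6L,6L)^d)}|\nabla u|^2dx .
$$
Properties (a) and (c) of Lemma \ref{l_fill}, together with the ergodic theorem, now yield
$|z|^2\le C\,\EE\int_{Q\cap E}|z+\nabla\phi|^2dx$, with $C$ independent of $z$ and $\phi$.
\end{proof}

\end{document}
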